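# Connection points are periodic on the double heptagon, the double nonagon and almost every double regular polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the only connection points of the double regular $n$-gon are the midpoints of its sides when $n=7$, when $n=9$, and for a set of odd $n$ of density one. This disproves Boulanger's conjecture that the double heptagon has non-periodic connection points. It proves his conjecture that there are none for odd $n\ge 9$ in the case $n=9$ and for almost all $n$.

## 1. Introduction

A *separatrix* on a translation surface is a straight ray starting at a singularity. A regular point $P$ is a *connection point* if every separatrix through $P$ is a saddle connection. It is *periodic* if its orbit under the affine group is finite. On a Veech surface, periodic points are connection points. Hubert and Schmidt [HS] used non-periodic connection points to construct infinitely generated Veech groups.

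Let $n\ge7$ be odd, and put $\lambda=2\cos(\pi/n)$ and $K=\mathbb Q(\lambda)$. The ring of integers of $K$ is $\mathcal O=\mathbb Z[\lambda]$. Let $X=X_n$ be the double regular $n$-gon in its staircase model, and let $z(P)\in\mathbb R^2$ be the coordinates of $P\in X$ (see §2).

### Known results

When the trace field of a Veech surface is quadratic, McMullen's work [Mc] shows that the connection points are exactly the points with coordinates in that field. For $X_n$ the degree is at least three, and the following was known.

* The periodic points are the $n$ midpoints of the sides (Apisa, Saavedra and Zhang [ASZ]).
* Some points with coordinates in $K$ are not connection points (Arnoux and Schmidt [AS]).
* The centres of the two polygons are not connection points. For $n\ne9$, neither is any point with $z(P)\in\frac1N\mathcal O^2$ and $N$ odd (Boulanger [B1], [B2, Theorems 1.1 and 1.2]).

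Boulanger conjectured that non-periodic connection points exist for $n=7$ and do not exist for $n\ge9$ [B2, Conjectures 1.3 and 1.4]. The first conjecture was motivated by the expectation that periodic directions on $X_7$ are determined modulo $2$. Examples of Winsor [Wi] refute that expectation, but they do not decide whether non-periodic connection points exist. To my knowledge, the connection points had not been determined on any Veech surface with trace field of degree at least three.

### New results

Let $\mathrm{Cl}_2(K)$ be the ray class group of modulus $2\mathcal O$. It is the group of fractional ideals prime to $2$, modulo the principal ideals with a generator $\equiv1\pmod 2$. It surjects onto the class group of $K$.

**Theorem A.** *Let $n\ge7$ be odd, and suppose that $X_n$ has a non-periodic connection point $P$. Then:*

1. *$n\ge 11$;*
2. *$\mathrm{Cl}_2(K)$ is trivial;*
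3. *$z(P)\in K^2$, and $z(P)$ is non-integral at every prime of $K$ above $2$.*

Part 3 contains [B2, Theorem 1.2], without the exception $n\neq9$. Parts 1 and 2 are the main results, since they apply to all denominators.

**Corollary B.** *The connection points of $X_n$ are exactly the $n$ midpoints of the sides in each of the following cases:*

* *$n=7$ or $n=9$;*
* *$n$ is an odd multiple of $37$, $101$, $145$ or $197$;*
* *$n$ belongs to a certain set of natural density one in the odd integers.*

The cases $n=7,9$ rest on a local–global principle for separatrices. Let $\Gamma$ be the Veech group of $X$. Write $(a,b)\wedge(c,d)=ad-bc$, and call $v\in\mathcal O^2$ *primitive* if its coordinates generate the unit ideal.

**Theorem C.** *Let $n\in\{7,9\}$. Let $v\in\mathcal O^2$ be primitive, and suppose $hv=uv$ for some $h\in\Gamma$, where $u>1$ and the other two conjugates of $u$ lie in $(0,1)$. Let $P$ be a non-periodic point with $z(P)\in K^2$ and $z(P)\wedge v\in\mathcal O$. Then some point of the orbit $\Gamma P$ lies on a separatrix parallel to $v$.*

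Every point $Q$ on such a separatrix satisfies $z(Q)\wedge v\in\mathcal O$. So the theorem says that this congruence is the only obstruction.

I do not settle the cases where $n\geq 11$ and $\mathrm{Cl}_2(K)$ is trivial; see §7.

### Sources of ideas

Reduction modulo $2$ and the class group are classical obstructions to a *direction* being periodic [Bor, HMTY, AS]. Lemma 2.2 extends [B2, Proposition 4.1] from modulus $2$ to every modulus. Lehnert [Le] used Galois conjugates of coordinates to study orbits of points in the quadratic case. Lemma 5.2 is in the spirit of the lattice picture of the Arnoux–Yoccoz map in [LPV]. Section 6 uses a theorem of Calegari [Ca] and two known eigenvectors, one of them found by Winsor. Both eigenvectors are verified here.

## 2. Preliminaries

The number $\lambda$ is a unit, and $2$ is unramified in $K$. Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad U=TS,\qquad \Gamma=\langle S,T\rangle\subset SL_2(\mathcal O).$$
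With $s_k=\sin(k\pi/n)/\sin(\pi/n)$ we have
$$U^k=\begin{pmatrix}s_{k+1}&-s_k\\ s_k&-s_{k-1}\end{pmatrix}.$$
Let $\Gamma(N)$ be the kernel of reduction modulo $N$ on $\Gamma$, and let $e_1=(1,0)$. We use the following standard facts; see [Ve] and [B2, §2].

**(F1)** The surface $X$ is obtained from a polygon $D\subset\mathbb R^2$ by gluing sides by translations. The polygon is a chain of rectangles with corners in $\mathcal O^2$. All corners represent the unique singularity $o$. The polygon contains the unit square $[0,1]^2$, which is part of a horizontal cylinder $[0,\lambda]\times[0,1]$. The holonomies of closed loops form the group $\mathcal O^2$, because the side lengths $1,\lambda-1,\lambda^2-\lambda-1,\dots$ span $\mathcal O$.

**(F2)** The derivative identifies the orientation-preserving affine group of $X$ with the lattice $\Gamma$. The element $T$ twists each horizontal cylinder once.

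**(F3)** The directions of saddle connections are those of the vectors in $\Gamma e_1$. We call them *periodic*. On any Veech surface, the straight-line flow in a direction without saddle connections is minimal and uniquely ergodic.

For $Q\in X$ choose a representative $z(Q)\in D$. Any path from $o$ to $Q$ has holonomy in $z(Q)+\mathcal O^2$. A compact subset of the universal cover meets only finitely many copies of $D$. Hence, for each $\gamma\in\Gamma$,
$$z(\gamma Q)-\gamma z(Q)\ \text{ takes finitely many values, all in }\mathcal O^2. \tag{1}$$

The set of connection points is $\Gamma$-invariant. *Every connection point $P$ has $z(P)\in K^2$.* Indeed, $P$ is joined to two corners of a rectangle containing it by non-parallel segments. Both have periodic directions, so $z(P)$ is the intersection of two lines defined over $K$.

### Congruence covers

For $M\ge1$, let $X^{(M)}$ be the space of paths in $X$ starting at $o$, where two paths are identified if they have the same endpoint and the same holonomy modulo $M\mathcal O^2$. This is a connected finite unbranched cover of $X$. Holonomy defines a map
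$$\operatorname{dev}:X^{(M)}\to\mathbb R^2/M\mathcal O^2.$$
We write the points of the cover as pairs $(Q,c)$ with $Q\in X$ and $c\in\mathcal O^2/M\mathcal O^2$, so that $\operatorname{dev}(Q,c)=z(Q)+c$.

The group $\Gamma$ acts on paths. It therefore acts affinely on $X^{(M)}$, with $\operatorname{dev}\circ\gamma=\gamma\circ\operatorname{dev}$. In particular $X^{(M)}$ is a Veech surface, and its flow in any non-periodic direction is ergodic.

**Lemma 2.1** (cf. [GHS]). *Every infinite orbit in $X^{(M)}$ of a finite-index subgroup of $\Gamma$ is dense.*

*Proof.* The subgroup contains a horizontal and a vertical multitwist of $X^{(M)}$. In each of its cylinders, such a multitwist rotates the closed leaf at relative height $\alpha\in(0,1)$ by $k\alpha$ turns, for some integer $k\neq 0$.

Let $F$ be the orbit closure. Finitely many compact horizontal segments meet finitely many compact vertical segments in a finite set. So $F$ meets infinitely many closed leaves of some cylinder, say a horizontal one. For each $\epsilon>0$, the twist orbits are $\epsilon$-dense on all but finitely many leaves. Passing to a limit, $F$ contains a closed leaf or a boundary component of this cylinder.

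That curve crosses some vertical cylinder from side to side. Twisting its points of irrational relative height shows that $F$ contains this vertical cylinder. In the same way, $F$ contains every horizontal cylinder meeting that one, and so on. By connectedness, $F=X^{(M)}$. ∎

**Lemma 2.2.** *Let $P$ be non-periodic with $z(P)\in K^2$. For all $M\ge1$ and $r\in\mathcal O^2$, there is $Q\in\Gamma P$ in the open unit square with $z(Q)\in z(P)+r+M\mathcal O^2$.*

*Proof.* Choose $N\geq1$ with $Nz(P)\in\mathcal O^2$. The $\Gamma(MN)$-orbit of $(P,0)$ is infinite, and $\operatorname{dev}$ equals $z(P)$ on it. By Lemma 2.1 it contains a point $(Q,-r)$ with $Q$ in the open unit square. ∎

## 3. Arithmetic obstructions

The form $\Phi(x,y)=x^2+\lambda xy+y^2$ is preserved modulo $2$ by $S$ and $T$. Therefore
$$\Phi(w)\equiv1\pmod{2\mathcal O}\qquad\text{for all }w\in\Gamma e_1. \tag{2}$$
The *content* of a nonzero vector $\xi=(x,y)\in K^2$ is the fractional ideal $\mathfrak c(\xi)=x\mathcal O+y\mathcal O$. If $\xi$ has periodic direction, then $\xi=tw$ with $t\in K$ and $w\in\Gamma e_1$. Since $w$ is primitive, $\mathfrak c(\xi)=t\mathcal O$.

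### Proof of Theorem A, part 2

Let $P$ be a non-periodic connection point, with $Nz(P)\in\mathcal O^2$. Let $\mathfrak p$ be a prime ideal lying over a rational prime $p\nmid 2N$. We construct two separatrix segments with the same endpoint whose contents differ by exactly $\mathfrak p$.

Apply Lemma 2.2 with $M=p^2$, choosing $r$ by the Chinese remainder theorem. This gives a connection point $Q$ in the open unit square, with $z(Q)=(x,y)$, such that

* $\operatorname{ord}_{\mathfrak p}x=\operatorname{ord}_{\mathfrak p}y=1$;
* $x$ and $y$ are units at the other primes over $p$.

Choose an integer $m$ prime to $p$ with $\operatorname{ord}_{\mathfrak q}m\ge\operatorname{ord}_{\mathfrak q}(2y)$ for every prime $\mathfrak q\nmid p$.

The horizontal cylinder of (F1) contains segments from $o$ to $Q$ with holonomies
$$\xi=(x,y)\quad\text{and}\quad \xi'=(x+m\lambda,\,y)=g\xi,\qquad\text{where } g=\begin{pmatrix}1&m\lambda/y\\0&1\end{pmatrix}.$$
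Both directions are periodic, so $\xi=tw$ and $\xi'=t'w'$ with $w,w'\in\Gamma e_1$.

We compare the contents prime by prime. At primes not over $p$, both $g$ and $g^{-1}$ are integral, so the contents agree. At primes over $p$ other than $\mathfrak p$, both contents are trivial. At $\mathfrak p$, their orders are $1$ and $0$ respectively. Hence $\tau=t/t'$ generates $\mathfrak p$.

Let $\mathfrak q\mid2$. Then $g\equiv I\pmod{\mathfrak q}$ and $w'=\tau gw$. By (2),
$$1\equiv\Phi(w')\equiv\tau^2\Phi(w)\equiv\tau^2\pmod{\mathfrak q}.$$
So $\tau\equiv1\pmod{\mathfrak q}$. Since $2$ is unramified, $\tau\equiv1\pmod 2$.

Thus all but finitely many prime ideals are trivial in $\mathrm{Cl}_2(K)$. Every ray class contains an ideal prime to $2N$, so $\mathrm{Cl}_2(K)$ is trivial. ∎

### Proof of Theorem A, part 3

By part 1, which is proved independently in §6, we may assume $n\ge11$. We already know that $z(P)\in K^2$.

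Modulo $2$, the matrices $S$ and $T$ are involutions and $U^n=I$. Also $Te_1=e_1$. So every vector of $\Gamma e_1$ is congruent modulo $2$ to some $U^ke_1$ with $0\le k<n$. For $0\le j<k<n$, the number $U^je_1\wedge U^ke_1=s_{k-j}$ divides $n$ in $\mathcal O$. Hence these $n$ vectors have distinct directions modulo each prime over $2$.

Suppose $z(P)$ is integral at some $\mathfrak q\mid 2$. Lemma 2.2 with $M=2$ gives connection points $Q$ in the open unit square such that $z(Q)$ has any prescribed direction modulo $\mathfrak q$. Each such $z(Q)$ has periodic direction.

If there is a second prime $\mathfrak q'\mid 2$, we can keep the direction modulo $\mathfrak q'$ fixed while doing this. That fixes $k$, and hence the direction modulo $\mathfrak q$, a contradiction.

Otherwise $\mathbb P^1(\mathcal O/\mathfrak q)$ has $2^{\varphi(n)/2}+1$ elements. This exceeds $n$ for odd $n\geq 11$ [B2, §3.2], again a contradiction. ∎

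### When is the ray class group nontrivial?

Results of the following kind are classical; see [CR] for much more on real cyclotomic class groups. We include the short proof.

**Proposition 3.1.** *The group $\mathrm{Cl}_2(K)$ is nontrivial if $n$ is divisible by $37$, $101$, $145$ or $197$. It is nontrivial for a set of odd $n$ of density one.*

*Proof.* Suppose $p\in\{37,101,197\}$ divides $n$. Then $k=\mathbb Q(\sqrt p)\subset K$, and $2$ is inert in $k$. The fundamental units are $6+\sqrt{37}$, $10+\sqrt{101}$ and $14+\sqrt{197}$. So every unit of $k$ is $\equiv1\pmod2$.

Norms between finite fields are surjective, so there is $a\in\mathcal O$ prime to $2$ with $N_{K/k}(a)\not\equiv1\pmod 2$. If $a=\epsilon t$ with $\epsilon$ a unit and $t\equiv1\pmod2$, then $N_{K/k}(a)\equiv1\pmod2$. Hence the class of $a\mathcal O$ is nontrivial.

Now let $p\equiv1\pmod4$ be any prime, and let $k=\mathbb Q(\sqrt p)$. Let $\mathcal Q_p$ be the set of primes $q\nmid 2p$ that split completely in the ray class field of $k$ of modulus $4\infty_1\infty_2$. By Chebotarev's theorem, $\mathcal Q_p$ has positive density. Each $q\in\mathcal Q_p$ is a product $\pi\pi'$ of conjugate, non-associate, totally positive primes of $k$, both $\equiv1\pmod4$. In particular $q\equiv1\pmod4$.

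Suppose $pq\mid n$. Then $\sqrt p,\sqrt q\in K$, so $K(\sqrt\pi)=K(\sqrt{\pi'})$. The first description shows that this extension of $K$ is unramified at all places not dividing $\pi$. The second shows the same for $\pi'$. So it is unramified everywhere.

The extension is nontrivial. Indeed, $k(\sqrt\pi)/k$ is ramified at $\pi$ but not at $\pi'$. So $k(\sqrt\pi)$ is not Galois over $\mathbb Q$, and cannot lie in the abelian field $K$. Thus $K$ has even class number. Taking $p=5$ and $\pi=7+2\sqrt5$ gives $q=29$ and $pq=145$.

Finally, if a set of primes has divergent reciprocal sum, then almost every integer has a prime factor in it. Given $\epsilon>0$, choose finitely many primes $p\equiv1\pmod4$ such that all but a proportion $\epsilon$ of the odd integers are divisible by one of them. Almost every odd integer has a prime factor in each of the finitely many corresponding sets $\mathcal Q_p$. So the exceptional set has upper density at most $\epsilon$. ∎

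## 4. The cubic case: orbits have positive density

In §§4–5 we assume the hypotheses of Theorem C. The field $K$ is a totally real cubic field. Let $\sigma_2,\sigma_3$ be its non-identity real embeddings. For a scalar, vector or matrix $a$ over $K$, put $a^*=(\sigma_2a,\sigma_3a)$. Let
$$V=\mathbb R^2\times\mathbb R^2,\qquad V^\circ=(\mathbb R^2\smallsetminus0)\times(\mathbb R^2\smallsetminus0),\qquad G=SL_2(\mathbb R)\times SL_2(\mathbb R).$$
We write points of $V$ as $\xi=(\xi_2,\xi_3)$. The group $G$ acts transitively on $V^\circ$ and preserves Lebesgue measure.

Choose $N\geq 1$ with $Nz(P)\in\mathcal O^2$, and set
$$\Gamma'=\Gamma(N),\qquad Y=\{Q\ne o: z(Q)\in z(P)+\mathcal O^2\},\qquad Z=\Gamma'P\subset Y.$$
The set $Y$ is $\Gamma'$-invariant. For $Q\in Y$ write $Q^*=z(Q)^*\in V$. By (1),
$$(\gamma Q)^*=\gamma^*Q^*+O_\gamma(1)\qquad(\gamma\in\Gamma',\ Q\in Y). \tag{3}$$
Since $\mathcal O^2$ is a lattice in $\mathbb R^2\times V$ and $D$ is bounded, only finitely many $Q\in Y$ have $Q^*$ in a given bounded set.

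The eigenvalue $u$ is a unit of norm $1$. Let $u_*$ be the linear map of $V$ that multiplies the two factors by $\sigma_2u$ and $\sigma_3u$. It commutes with $G$, has determinant $u^{-2}$, and has operator norm $\theta<1$. Writing $\delta(\cdot)$ for a Dirac mass, define
$$\nu_k=u^{-2k}\sum_{Q\in Z}\delta(u_*^kQ^*).$$

**Proposition 4.1.** *The measures $\nu_k$ converge vaguely on $V^\circ$ to a positive multiple of Lebesgue measure.*

We need two lemmas. Consider $g_0=S^{-1}U^{(n-1)/2}\in\Gamma$. Its trace and the conjugates of its trace are:

| $n$ | trace | other conjugates |
|---|---|---|
| $7$ | $2(\lambda^2-1)\approx4.49$ | $-1.60,\ \ 1.11$ |
| $9$ | $2(\lambda+1)\approx5.76$ | $1.31,\ \ -1.06$ |

Fix a positive power $g$ of $g_0$ that lies in $\Gamma'$. Then $g$ has an eigenvalue $\beta>1$, and $\sigma_jg$ is conjugate to a rotation through some angle $\phi_j$, for $j=2,3$.

**Lemma 4.2.** *The numbers $e^{i\phi_2}$ and $e^{i\phi_3}$ are multiplicatively independent. The closure of $\langle g^*\rangle$ is a compact two-dimensional torus $\mathbb T$. The Lie algebras of the tori $\gamma^*\mathbb T(\gamma^*)^{-1}$, for $\gamma\in\Gamma$, span $\operatorname{Lie}G$. The group $(\Gamma')^*$ is dense in $G$.*

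*Proof.* By the table, the larger eigenvalue of $g_0$ is a Salem number of degree six. Hence so is its power $\beta$, and the conjugates of $\beta$ are $\beta^{\pm1},e^{\pm i\phi_2},e^{\pm i\phi_3}$.

Suppose $e^{i(m_2\phi_2+m_3\phi_3)}=1$. A Galois automorphism sending $e^{i\phi_2}$ to $\beta$ sends $e^{i\phi_3}$ to a number of modulus one. So $m_2=0$, and likewise $m_3=0$. By Kronecker's theorem, $\mathbb T$ is a product of two circles, one in each factor of $G$.

Each $\sigma_j\Gamma$ contains nontrivial upper and lower unipotent matrices. It is therefore Zariski dense in $SL_2$, and acts irreducibly on $\mathfrak{sl}_2(\mathbb R)$. This gives the spanning statement.

Since $\Gamma'$ is normal in $\Gamma$, the closure of $(\Gamma')^*$ contains all these tori. It is a closed subgroup with full Lie algebra in the connected group $G$, so it equals $G$. ∎

We use the following consequence of Baker's theorem [Ba, Theorem 3.1]. If $\alpha_2,\alpha_3$ are multiplicatively independent algebraic numbers, there are $c,C>0$ such that
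$$|\alpha_2^{m_2}\alpha_3^{m_3}-1|\ge c\,|m|^{-C}\qquad\text{for all } m=(m_2,m_3)\in\mathbb Z^2\smallsetminus0. \tag{4}$$

**Lemma 4.3.** *Every $F\in C_c^\infty(V^\circ)$ with $\int F=0$ is a finite sum $\sum_i(F_i\circ\gamma_i^*-F_i)$, with $F_i\in C_c^\infty(V^\circ)$ and $\gamma_i\in\Gamma'$.*

*Proof.* Since $V^\circ$ is connected, $F$ is the divergence of a smooth vector field $W$ with compact support in $V^\circ$.

Choose a basis $H_1,\dots,H_6$ of $\operatorname{Lie}G$ in which each element is tangent to one of the tori of Lemma 4.2. As linear vector fields, the $H_i$ are divergence-free and span every tangent space of $V^\circ$. A partition of unity gives $W=\sum f_iH_i$ with $f_i\in C_c^\infty(V^\circ)$. Hence $F=\sum H_i(f_i)$.

Fix $i$. The torus tangent to $H_i$ is topologically generated by $\gamma_i^*$, where $\gamma_i\in\Gamma'$ is a conjugate of $g$. In adapted polar coordinates, $V^\circ=(0,\infty)^2\times(\mathbb R/2\pi\mathbb Z)^2$, and $\gamma_i^*$ translates the angles by $\phi=(\phi_2,\phi_3)$.

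The function $H_i(f_i)$ is an angular derivative, so its zeroth angular Fourier coefficient vanishes. Define $F_i$ by dividing its $m$-th coefficient by $e^{\sqrt{-1}\,m\cdot\phi}-1$ for each $m\neq0$. By (4), the new coefficients and all their radial derivatives still decay faster than any power of $|m|$. The radial support does not grow. So $F_i\in C_c^\infty(V^\circ)$, and $F_i\circ\gamma_i^*-F_i=H_i(f_i)$. ∎

### Proof of Proposition 4.1

Let $\mathcal B=\{\xi:\frac13\le|\xi_2|,|\xi_3|\le3\}$. Fix a non-negative $f\in C_c^\infty(V^\circ)$ with $f\ge1$ on $\mathcal B$, and put $a_k=\nu_k(f)$.

**Step 1: $a_k>0$ for all large $k$.**

We first show that $Z$ has points at which both norms $|\sigma_jz(Q)|$ are arbitrarily large. By Lemma 2.1, $Z$ contains a point $(x,y)$ of the open unit square with $0<y<1/N$. Since $Ny\in\mathcal O$, the number $y$ is irrational. As $K$ is cubic, $\sigma_jy\ne y$ for $j=2,3$.

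The image of this point under $T^{Nm}\in\Gamma'$ has first coordinate $x+\lambda(Nmy-l)$, where $l$ is an integer with $l=Nmy+O(1)$. The conjugates of this coordinate are
$$Nm\,\sigma_j(\lambda)\,(\sigma_jy-y)+O(1),\qquad j=2,3.$$
Both tend to infinity in absolute value as $m\to\infty$.

Next we adjust the two norms. Let $(c_2,c_3)\in\{\frac12,2\}^2$ and $|\xi_2|=|\xi_3|=1$. By Lemma 4.2, some $\gamma\in\Gamma'$ satisfies $\bigl||\sigma_j(\gamma)\xi_j|-c_j\bigr|<\frac1{10}$ for both $j$. By compactness, finitely many $\gamma$ suffice for all these choices.

By homogeneity and (3), there is then $R_0$ with the following property. Suppose both norms at $Q\in Z$ are at least $R_0$. Then we can move to another point of $Z$ so that each norm is multiplied by a factor in $[\frac13,\frac23]$ or in $[\frac32,3]$. We may choose the interval independently for the two norms.

Let $k$ be so large that $R_j:=(\sigma_ju)^{-k}\ge3R_0$ for $j=2,3$. Start at a point whose $j$-th norm exceeds $R_j$ for both $j$. At each step, decrease the $j$-th norm if it is at least $R_j$, and increase it otherwise. The $j$-th norm never falls below $R_j/3$. It eventually enters $[R_j/3,3R_j]$ and stays there. We reach $Q\in Z$ with $u_*^kQ^*\in\mathcal B$, so $a_k>0$.

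**Step 2: for each compact $C\subset V^\circ$, we have $\nu_k(C)=O_C(a_k)$ as $k\to\infty$.**

By density and compactness, there are $\gamma_1,\dots,\gamma_r\in\Gamma'$ such that each $\xi\in C$ is sent by some $\gamma_i^*$ into $\{\frac12<|\xi_2|,|\xi_3|<2\}$. Let $k$ be large. By (3), if $u_*^kQ^*\in C$, then $u_*^k(\gamma_iQ)^*\in\mathcal B$ for some $i$. Each $\gamma_i$ permutes $Z$, so $\nu_k(C)\le ra_k$.

**Step 3: if $F\in C_c^\infty(V^\circ)$ and $\int F=0$, then $\nu_k(F)=O_F(\theta^ka_k)$ as $k\to\infty$.**

By Lemma 4.3 we may assume $F=F_1\circ\gamma^*-F_1$ with $\gamma\in\Gamma'$. Since $\gamma$ permutes $Z$,
$$\nu_k(F)=u^{-2k}\sum_{Q\in Z}\Bigl(F_1(u_*^k\gamma^*Q^*)-F_1\bigl(u_*^k(\gamma Q)^*\bigr)\Bigr).$$
Each term is $O(\theta^k)$ by (3). For large $k$, a term vanishes unless $u_*^kQ^*$ lies in a fixed compact subset of $V^\circ$. Now apply Step 2.

**Step 4: conclusion.**

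We have $a_{k+1}-a_k=\nu_k(u^{-2}f\circ u_*-f)$, and the function in brackets has integral zero. By Step 3,
$$a_{k+1}=a_k\bigl(1+O(\theta^k)\bigr).$$
Since $\sum\theta^k<\infty$, Step 1 shows that $a_k$ tends to a limit $a\in(0,\infty)$.

For any $F\in C_c^\infty(V^\circ)$, apply Step 3 to $F-(\int F/\int f)f$. This gives $\nu_k(F)\to a\int F/\int f$. ∎

## 5. Proof of Theorem C

Let $A$ be the set of points of $Y$ lying on separatrices parallel to $v$. We show that $A$ has positive density, and that its images in different directions are pairwise independent. A second moment argument then forces $A$ to meet $Z$.

The direction of $v$ is not periodic. Otherwise $h^{-k}$ would produce arbitrarily short saddle connections.

### Limit densities

We use the following form of Weyl's equidistribution theorem.

**(W)** *For $a\in K$, the measures $u^{-k}\sum_{s\in a+\mathcal O}\delta\bigl(s,(u^ks)^*\bigr)$ converge vaguely on $\mathbb R\times\mathbb R^2$ to a positive multiple of Lebesgue measure.*

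To see this, embed $\mathcal O$ as a lattice in $\mathbb R^3$ by $s\mapsto(s,s^*)$. The mass of a box $I\times J\subset\mathbb R\times\mathbb R^2$ is $u^{-k}$ times the number of points of the translate $u^ka+\mathcal O$ in the tube $u^kI\times J$. The dual lattice also consists of elements of $K$, so none of its nonzero vectors has first coordinate $0$. Hence the linear flow on $\mathbb R^3/\mathcal O$ along the first axis is uniquely ergodic, which gives (W).

For $E\subset Y$, define measures on $X\times V$ by
$$\mu_k^E=u^{-2k}\sum_{Q\in E}\delta(Q,u_*^kQ^*).$$
Apply (W) to both coordinates. It shows that $\mu_k^Y$ converges vaguely to a positive multiple $\mu$ of Lebesgue measure on $X\times V$.

Fix a non-principal ultrafilter on $\mathbb N$. Along it, $\mu_k^E$ converges vaguely to a measure bounded by $\mu$. Write this limit as $\rho_E\,\mu$, where $0\le\rho_E\le1$. Then $\rho_Y=1$, and $E\mapsto\rho_E$ is finitely additive. All identities between densities are meant almost everywhere.

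Because the limits are bounded by $\mu$, removing finitely many compact segments of $X$ does not affect them. By (3) and uniform continuity of test functions,
$$\rho_{\gamma E}(\gamma Q,\gamma^*\xi)=\rho_E(Q,\xi)\qquad(\gamma\in\Gamma'). \tag{5}$$

Call $E$ *$w$-saturated* if it is the intersection of $Y$ with a union of leaves parallel to $w$ in $X\smallsetminus\{o\}$. For $L\subset z(P)+\mathcal O^2$, put $E_L=\{Q\in E:z(Q)\in L\}$.

**Lemma 5.1.** *Let $w,w'\in\mathcal O^2$ be non-parallel vectors with non-periodic directions. Let $E$ be $w$-saturated and let $E'$ be $w'$-saturated.*

*(a) The function $\rho_E(Q,\xi)$ depends only on $\xi$. If $L\subset z(P)+\mathcal O^2$ is a coset of a subgroup of finite index $d$ in $\mathcal O^2$, then $\rho_{E_L}=\rho_E/d$.*

*(b) We have $\rho_{E\cap E'}=\rho_E\,\rho_{E'}$.*

*Proof.* (a) Every finite-index subgroup contains some $M\mathcal O^2$, so it suffices to treat that subgroup. For $c\in\mathcal O^2/M\mathcal O^2$, put $L(c)=z(P)-c+M\mathcal O^2$. Define
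$$\widetilde E=\{(Q,c)\in X^{(M)}:Q\in E,\ \operatorname{dev}(Q,c)=z(P)\}=\bigcup_cE_{L(c)}\times\{c\}.$$
Form measures on $X^{(M)}\times V$ from $\widetilde E$ as above. Their limit has density $\tilde\rho((Q,c),\xi)=\rho_{E_{L(c)}}(Q,\xi)$.

Let $\psi_t$ be the straight-line flow with velocity $w$ on $X^{(M)}$, and fix $t\in M\mathcal O$. The map $\psi_t$ is an area-preserving homeomorphism between the complements of two finite unions of compact segments. It preserves $\operatorname{dev}$, because $tw\in M\mathcal O^2$. Since $E$ is saturated, it preserves membership in $\widetilde E$.

As in (1), $\psi_t$ changes $z(Q)$ by one of finitely many vectors of $\mathcal O^2$. So it changes $u_*^kQ^*$ by $O_t(\theta^k)$. It follows that $\tilde\rho$ is invariant under $\psi_t\times\mathrm{id}$.

The group $M\mathcal O$ is dense in $\mathbb R$, and the flow acts continuously on $L^1_{\rm loc}$. So $\tilde\rho$ is invariant for all real $t$. The flow on $X^{(M)}$ is ergodic, so $\tilde\rho$ depends only on $\xi$. Thus all the $\rho_{E_{L(c)}}$ are the same function of $\xi$. Their sum is $\rho_E$, which proves (a).

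(b) Let $d$ be the index of $\mathcal Ow+\mathcal Ow'$ in $\mathcal O^2$. Take one of its cosets in $z(P)+\mathcal O^2$,
$$L=(a+\mathcal O)w+(a'+\mathcal O)w',\qquad a,a'\in K.$$
Take also an open parallelogram $\Pi=Iw+I'w'$ in the interior of $D$.

For a point $sw+s'w'\in L\cap\Pi$, membership in $E$ depends only on $s'$, and membership in $E'$ depends only on $s$. Put
$$\alpha_k=u^{-k}\sum_{s\in(a+\mathcal O)\cap I}\delta\bigl(s,(u^ks)^*\bigr),$$
and let $\beta_k$ be the subsum over those $s$ that give points of $E'$. Define $\alpha_k'$ and $\beta_k'$ in the same way from $s'$ and $E$.

Use the basis $w,w'$ and its conjugates as linear coordinates on $\Pi\times V$. There the measures $\mu_k$ attached to $Y_L$, $E_L$, $E'_L$ and $(E\cap E')_L$ are, respectively,
$$\alpha_k\otimes\alpha_k',\qquad\alpha_k\otimes\beta_k',\qquad\beta_k\otimes\alpha_k',\qquad\beta_k\otimes\beta_k'.$$
By (W), $\alpha_k$ and $\alpha'_k$ converge, say to $\alpha$ and $\alpha'$. Along the ultrafilter, $\beta_k\to b\alpha$ and $\beta_k'\to b'\alpha'$ for some functions $b,b'$ with values in $[0,1]$.

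Part (a), applied to $Y$, $E$ and $E'$, gives $\alpha\otimes\alpha'=\mu/d$, $b'=\rho_E$ and $b=\rho_{E'}$. Hence $\rho_{(E\cap E')_L}=\rho_E\rho_{E'}/d$ on $\Pi\times V$. Sum over the $d$ cosets, and cover the interior of $D$ by countably many such parallelograms. ∎

The set $A$ is $v$-saturated, so $\rho_A$ is a function on $V$.

**Lemma 5.2.** *The function $\rho_A$ is positive on a set of positive measure.*

*Proof.* Since $v$ is primitive, there is $w\in\mathcal O^2$ with $w\wedge v=1$. Write vectors as $z=sv+yw$, so that $y=z\wedge v$. The hypothesis $z(P)\wedge v\in\mathcal O$ gives
$$z(P)+\mathcal O^2=(s_0+\mathcal O)v+\mathcal Ow\qquad\text{for some }s_0\in K.$$
Fix an open parallelogram $\Pi=Iv+I'w$ in the interior of $D$. Fix also a compact initial segment $\ell$ of a separatrix parallel to $v$. The function $y(Q)=z(Q)\wedge v$ takes finitely many values on $\ell$, all in $\mathcal O$.

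We have $(hz)\wedge v=u^{-1}(z\wedge v)$. So by (1), $y(hQ)-u^{-1}y(Q)$ takes finitely many values on $X$, all in $\mathcal O$. For $Q\in\ell$ it follows that $y(h^kQ)\in\mathcal O$ and
$$\bigl(u^{k+1}y(h^{k+1}Q)\bigr)^*-\bigl(u^ky(h^kQ)\bigr)^*=O(\theta^k).$$
Summing, there is a constant $C$ such that $|(u^ky)^*|\le C$ at every point of $h^k\ell$, for all $k\ge0$.

Now $h^k\ell$ is an initial segment of a separatrix parallel to $v$, of length $u^k|\ell|$. The flow in this direction is minimal, with bounded return times to $\Pi$. So for large $k$ this segment crosses $\Pi$ completely at least $c_1u^k$ times, where $c_1>0$. Distinct crossings have distinct values of $y$.

By (W), for large $k$ at least $c_2u^k$ elements $s\in(s_0+\mathcal O)\cap I$ satisfy $|(u^ks)^*|\le1$, where $c_2>0$.

Each such pair $(s,y)$ gives a point $Q=sv+yw$ of $A$, with $u_*^kQ^*$ in a fixed compact set. So $\mu_k^A$ gives mass at least $c_1c_2$ to a fixed compact set for all large $k$. Its limit is therefore nonzero. ∎

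### End of the proof

Suppose $Z\cap A=\varnothing$. Choose distinct powers $\gamma_1,\gamma_2,\dots$ of $g$ with $\gamma_j^*\to1$ in the compact group $\mathbb T$. The vectors $\gamma_jv$ are pairwise non-parallel, because no nonzero power of $\sigma_2g$ has a real eigenvector.

The set $A_j=\gamma_jA$ is $\gamma_jv$-saturated and disjoint from $Z$. By (5), $\rho_{A_j}=\rho_A\circ(\gamma_j^*)^{-1}$, which tends to $\rho_A$ in $L^1_{\rm loc}(V)$. Passing to a subsequence, we may assume convergence almost everywhere. Then
$$\sum_j\rho_{A_j}=\infty\quad\text{almost everywhere on }\{\rho_A>0\}.$$

Fix $J\geq1$. For almost every $(Q,\xi)$, the map $E\mapsto\rho_E(Q,\xi)$ is a probability measure on the finite Boolean algebra of subsets of $Y$ generated by $Z,A_1,\dots,A_J$. By Lemma 5.1(b), the events $A_j$ are pairwise independent.

The random variable $\sum_{j\le J}1_{A_j}$ therefore has variance at most its mean. It vanishes on $Z$. Chebyshev's inequality gives
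$$\rho_Z(Q,\xi)\le\Bigl(\sum_{j\le J}\rho_{A_j}(\xi)\Bigr)^{-1}.$$
Letting $J\to\infty$, we get $\rho_Z=0$ on $X\times\{\rho_A>0\}$.

But $\mu^Z_k$ projects to $\nu_k$. By Proposition 4.1, the projection of $\rho_Z\mu$ to $V^\circ$ is a positive multiple of Lebesgue measure. This contradicts Lemma 5.2. Hence $Z\cap A\neq\varnothing$, which proves Theorem C. ∎

## 6. The heptagon and the nonagon

Let $n\in\{7,9\}$. Then $2\mathcal O$ is a prime ideal.

**Lemma 6.1.** *There is a vector $v$ satisfying the hypotheses of Theorem C whose second coordinate lies in $2\mathcal O$.*

*Proof.* For $a\in\mathbb Z$, put
$$B(a)=S^{-1}T^{-a}=\begin{pmatrix}0&1\\-1&a\lambda\end{pmatrix}\in\Gamma.$$
The recurrence $r_{j+1}=a_j\lambda r_j-r_{j-1}$ says that $B(a_j)$ sends $(r_{j-1},r_j)$ to $(r_j,r_{j+1})$. Write $[a,b,c]$ for $a+b\lambda+c\lambda^2$.

**The case $n=7$.** We use the fixed point $26\lambda^2+\frac{39}2\lambda-\frac{31}2$ found by Winsor [Wi, §3]. Here $\lambda^3=\lambda^2+2\lambda-1$, so $\lambda[a,b,c]=[-c,\,a+2c,\,b+c]$. The recurrence gives:

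| $j$ | $a_j$ | $r_j$ |
|---|---|---|
| 0 | | $[-31,39,52]$ |
| 1 | $58$ | $[2,0,0]$ |
| 2 | $1$ | $[31,77,-52]$ |
| 3 | $-1$ | $[50,-73,25]$ |
| 4 | $1$ | $[-6,-177,100]$ |
| 5 | $2$ | $[-150,267,-102]$ |
| 6 | $2$ | $[210,-531,230]$ |
| 7 | $1$ | $[-310,1073,-500]$ |
| 8 | $-1$ | $[290,-779,343]$ |
| 9 | $1$ | $[653,-2049,936]$ |
| 10 | | $[-1226,3304,-1456]$ |

Put $\varepsilon=[613,-1652,728]$. Then $\lambda\varepsilon=[-728,2069,-924]$ and $\lambda^2\varepsilon=[924,-2576,1145]$. It follows that $(r_9,r_{10})=\varepsilon\,(r_0,-r_1)$.

Let $v=(r_0,r_1)$, $W=B(a_9)\cdots B(a_1)$ and $R=\operatorname{diag}(1,-1)$. Then $RWv=\varepsilon v$. The matrix $R$ normalizes $\Gamma$, so $h=(RW)^{-2}$ lies in $\Gamma$, and $hv=\varepsilon^{-2}v$.

The other conjugates of $\varepsilon$ are approximately $21.98$ and $3805$. The vector $v$ is primitive, because $r_1=2$ and $r_0\notin2\mathcal O$.

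**The case $n=9$.** We use the known fixed point $2\lambda+2$; see [HMTY, Wi]. Here $\lambda^3=3\lambda+1$, so $\lambda[a,b,c]=[c,\,a+3c,\,b]$. With $(a_1,\dots,a_4)=(3,-4,1,1)$, the terms $r_0,\dots,r_5$ are
$$[2,2,0],\quad[1,0,0],\quad[-2,1,0],\quad[-1,8,-4],\quad[-2,-14,8],\quad[9,14,-10].$$
Thus $(r_4,r_5)=\varepsilon\,(r_0,r_1)$ with $\varepsilon=r_5$. The other conjugates of $\varepsilon$ are approximately $2.93$ and $-35.9$.

Let $W=B(a_4)\cdots B(a_1)$. Take $v=S(r_0,r_1)=(-1,\,2\lambda+2)$ and $h=SW^{-2}S^{-1}$. Then $v$ is primitive and $hv=\varepsilon^{-2}v$.

In both cases $u=\varepsilon^{-2}$ is a unit whose other two conjugates lie in $(0,1)$. Hence $u>1$. ∎

**Lemma 6.2.** *Let $v\in\mathcal O^2$ be primitive, with second coordinate in $2\mathcal O$. For every $M\ge1$ there is $\gamma\in\Gamma$ with $\gamma e_1\wedge v\in M\mathcal O$.*

*Proof.* Calegari [Ca, §1] determines the closure in $SL_2(\widehat{\mathcal O})$ of the group generated by
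$$\begin{pmatrix}1&\lambda^2\\0&1\end{pmatrix}\quad\text{and}\quad-\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
For odd $n$ not of the form $5\cdot3^k$, his theorems say the following. The closure is the product of its $p$-adic parts. These are the full groups $SL_2(\mathcal O\otimes\mathbb Z_p)$ for odd $p$. The $2$-adic part contains every element $\equiv I\pmod4$.

His generators are the conjugates of $T$ and $-STS^{-1}$ by $\operatorname{diag}(\lambda,1)\in GL_2(\mathcal O)$. So the closure of $\Gamma$ contains every element of $SL_2(\widehat{\mathcal O})$ that is $\equiv I\pmod4$.

We first solve the problem modulo $4$. The matrix $U^kT^2U^{-k}$ is $\equiv I\pmod2$, and its lower-left entry is $-2\lambda s_k^2$. The numbers $s_1=1$, $s_2=\lambda$ and $s_3=\lambda^2-1$ span $\mathcal O/2\mathcal O=\mathbb F_8$ over $\mathbb F_2$. Hence so do the three numbers $\lambda s_k^2$.

Taking products of these matrices, we find for each $c\in\mathcal O$ an element of $\Gamma(2)$ with lower-left entry $\equiv2c\pmod4$. The first coordinate of $v$ is prime to $2$. So some $\gamma_1\in\Gamma(2)$ satisfies $\gamma_1e_1\wedge v\in4\mathcal O$.

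Write $\gamma_1^{-1}v=(a,b)$. Then $b\in4\mathcal O$, and $a$ is prime to $2$. Define an element of $SL_2(\widehat{\mathcal O})$ as follows. At odd primes, take any matrix with first column $(a,b)$. At $2$, take $\begin{pmatrix}1&0\\b/a&1\end{pmatrix}$.

This element is $\equiv I\pmod4$, so it is congruent modulo $M$ to some $\gamma_2\in\Gamma$. Then $\gamma_2e_1\wedge(a,b)\in M\mathcal O$, and $\gamma=\gamma_1\gamma_2$ works. ∎

### Proof of Theorem A, part 1

Suppose $P$ is a non-periodic connection point on $X_7$ or $X_9$. Any straight segment from $o$ to $P$ has periodic direction. After applying an element of $\Gamma$, we may assume that one such segment is horizontal. Then $z(P)\in te_1+\mathcal O^2$ for some $t\in K$.

Choose $M\geq1$ with $Mt\in\mathcal O$. Take $v$ from Lemma 6.1 and $\gamma$ from Lemma 6.2. By (1),
$$z(\gamma P)\wedge v\in t\,(\gamma e_1\wedge v)+\mathcal O=\mathcal O.$$
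By Theorem C, some point of $\Gamma P$ lies on a separatrix parallel to $v$. This direction is not periodic, so that point is not a connection point. This contradicts the $\Gamma$-invariance of the set of connection points. ∎

### Proof of Corollary B

By Theorem A and Proposition 3.1, every connection point is periodic for the listed $n$. Conversely, periodic points are connection points [B2, §2], and they are the midpoints of the sides [ASZ, Theorem 1.3]. ∎

## 7. What remains open

Boulanger's Conjecture 1.4 remains open for those odd $n\ge11$ for which $\mathrm{Cl}_2(K)$ is trivial. For these $n$ we prove only part 3 of Theorem A.

The difficulty is visible at the non-periodic point with coordinates $(\frac14,0)$. Every separatrix through it has direction $(1+4a,\,4b)$ with $a,b\in\mathcal O$. So any proof of the conjecture must produce a non-periodic direction congruent to the horizontal one modulo $4$. I know of no such direction for these $n$.
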